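# The price of linearity in recovering functions of mixed smoothness from random samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider worst-case recovery, in the $L_q$ norm, of a function from the Sobolev class $W^r_p$ of dominating mixed smoothness, given its values at $m$ independent uniform points of the $d$-torus. For isotropic Sobolev classes and $q<p$, such points are known to give the optimal rate with a linear method. We show that this fails for mixed smoothness when $p<2$, and we identify the correct logarithmic exponent. For $d\ge2$, $1\le q<p<2$ and $r>1/p$, the error of the best linear method is
$$m^{-r}(\log m)^{\frac{r(d-1)}{p-1}+o(1)}$$
with probability tending to one, whereas $m$ well-chosen linear measurements achieve the exponent $r(d-1)$. The lower bound covers least squares over any space and kernel ridge regression with any kernel. The upper bound is attained by least squares followed by a bounded number of gradient steps. As $p$ decreases to one, linear methods fall behind sparse grids by an arbitrarily large power of $\log m$. For the $L_1$ error, they fall equally far behind a nonlinear method that uses the same samples.

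## 1 Introduction

In many approximation problems the sampling locations cannot be chosen, and are modeled as independent draws from a distribution. One then wants to know how much is lost relative to a designed experiment [8, 20]. For isotropic Sobolev classes $W^r_p$ on convex domains and error in $L_q$, Krieg and Sonnleitner [12] gave a complete answer. Uniform random points attain the optimal order exactly when $q<p$, and the reconstruction can be taken linear in the data.

Our subject is the same question for *dominating mixed smoothness*, a standard model for functions of many variables [6]. Here the polynomial part of the rate does not depend on the dimension $d$. The dimension enters through a power of $\log m$, so this power is the quantity by which methods are compared. When $p=q=2$, least squares on random points comes within a factor $(\log m)^r$ of the optimal rate, in every dimension [13, 22]. Together with the isotropic theory, this suggests that random points should remain nearly optimal for linear methods whenever $q<p$.

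Is that so? If it is not, what is the right exponent, and is the loss caused by the points or by linearity? We answer these questions for $p<2$, where the class is too large for the Hilbert space theory to give even the correct power of $m$.

### 1.1 Contributions and overview

Theorem 1 is a lower bound for all linear methods. It shows that the benchmark exponent $r(d-1)$ is multiplied by at least $1/(p-1)$. The reason is geometric. Random points and the thin boxes that carry the basis functions form an incidence graph that is locally a tree. On this tree we build functions that vanish at every sample, and whose coefficients are small in the *dual* norm $\ell_{p'}$. An averaging argument, which uses linearity, converts them into a lower bound on the class $W^r_p$.

Theorem 2 shows that this exponent is attained for every $q<p$. The usual matrix concentration bounds lose a logarithm and would not identify it. We avoid the loss by bounding the empirical Gram operator between two slightly different Lebesgue spaces, and by applying that operator only a bounded number of times.

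Finally, Proposition 1 shows that least absolute deviations has an exponent that does not grow as $p\downarrow1$. Thus the large exponent in Theorem 1 is due to linearity.

### 1.2 Related work

The monograph [6] covers widths and sampling for mixed smoothness. Krieg and Ullrich [13] and Ullrich [22] analyzed least squares on random points in $L_2$. Dolbeault, Krieg and Ullrich [4] obtained the optimal $L_2$ rate by subsampling such points. Bounds in other norms appear in [11], and rest on $L_2$ approximation of the class. For $p<2$, that route costs a factor of order $m^{1/p-1/2}$. Nonlinear recovery from random points is studied in [2, 9]. We know of no earlier lower bound for linear methods on random points, in the range $q\le p<2$, that exceeds the order of the linear widths.

Linear estimators are classically sub-optimal in noisy regression when the loss exponent exceeds the integrability of the class [5]. Our setting has $q\le p$ and no noise, and the effect is absent in dimension one.

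Several ideas in our proofs come from elsewhere. Guruswami, Manohar and Mosheiff [7] built kernel vectors of sparse random matrices by successive corrections along a tree, and Lemma 2 is a geometric version of their construction. Lemma 1 is an elementary form of the randomization behind Nikishin–Maurey factorization [15]. Lemma 3 adapts the chaining argument of Rudelson and Vershynin [18, 19] and the contraction argument of Talagrand [21]. Repeated Monte Carlo correction of a residual is used in [10], for the randomized error of a fixed function.

**Notation.** We write $p'=p/(p-1)$, and $\|\cdot\|_{a\to b}$ for the operator norm from $L_a$ to $L_b$. For $s\in\mathbb N_0^d$, we set $|s|=\sum_ls_l$. Constants $c,C>0$ may depend on fixed parameters such as $d,r,p,q$, but never on $m$. "With high probability" means with probability tending to one as $m\to\infty$.

## 2 Background and problem formulation

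### 2.1 Recovery from random samples

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and let $\lambda$ be its uniform measure. Let $\Lambda^r$ be the Fourier multiplier with symbol $\prod_{l=1}^d(1+\nu_l^2)^{r/2}$, and define
$$\|f\|_{W^r_p}=\|\Lambda^rf\|_p .$$
We assume $r>1/p$, so that functions of finite norm are continuous.

The sample $X=\{x_1,\dots,x_m\}$ consists of independent uniform points, and $\mu$ is its empirical measure. We write $\mu(g)$ and $\lambda(g)$ for the integrals of $g$. A *linear method* has the form $Af=\sum_if(x_i)a_i$, where the functions $a_i\in L_q$ may depend on $X$ in any way. The quantity of interest is
$$e^{\rm lin}_{p,q}(X)=\inf_{A\ \text{linear}}\ \sup_{\|f\|_{W^r_p}\le1}\|f-Af\|_q .$$
The supremum is taken after the points are drawn, so one sample must serve the whole class.

### 2.2 Two benchmarks

Let $1<p<2$ and $1\le q\le p$. With $m$ arbitrary linear measurements, the best linear method has error of order
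$$m^{-r}(\log m)^{r(d-1)}; \tag{1}$$
see [6, Chapter 4]. With $m$ function values on a sparse grid, Smolyak's linear method has error at most [1, 6]
$$Cm^{-r}(\log m)^{(r+1/2)(d-1)}. \tag{2}$$

### 2.3 Hyperbolic wavelet spaces

Let $\pi_j$, for $j\ge0$, be the orthogonal projections of the periodized Meyer multiresolution analysis on $\mathbb T$, and put $\pi_{-1}=0$. Define
$$P_k=\sum_{|s|\le k}\ \bigotimes_{l=1}^d(\pi_{s_l}-\pi_{s_l-1}).$$
This is an orthogonal projection. Denote its range by $V_k$ and its kernel by $K_k$, and set $N_k=\sup_xK_k(x,x)$. For $k\ge2$ we use the following standard facts [3, 6, 16]:
$$\dim V_k\le N_k\asymp2^kk^{d-1},\qquad \|P_k\|_{1\to1}=\|P_k\|_{\infty\to\infty}\le Ck^{d-1}, \tag{3}$$
$$\|P_k\|_{a\to a}\le C_a\ \ (1<a<\infty),\qquad \|f-P_kf\|_p\le C2^{-rk}\|f\|_{W^r_p}. \tag{4}$$
The operator bound in (3) follows by summing over $s_d$ first, which leaves $O(k^{d-1})$ uniformly bounded terms. The first bound in (4) follows from unconditionality of the tensor wavelet basis. The second holds because $P_k$ also reproduces a hyperbolic cross of order $c2^k$.

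Write $f^{(j)}=P_jf-P_{j-1}f$. Since $|K_j|\le N_j$ and $\|K_j(x,\cdot)\|_2^2\le N_j$, we have $\|g\|_\infty\le N_j^{1/a}\|g\|_a$ for $g\in V_j$ and $1\le a\le2$. In particular, $f-P_kf=\sum_{j>k}f^{(j)}$ converges uniformly when $f\in W^r_p$ and $r>1/p$.

## 3 Analysis of linear methods

### 3.1 Every linear method is sub-optimal

We start with the lower bound. It holds for the $L_1$ error, and hence for every $q\ge1$.

**Theorem 1.** *Let $d\ge2$, $1<p<2$ and $r>1/p$. With high probability,*
$$e^{\rm lin}_{p,1}(X)\ \ge\ c\,m^{-r}\left(\frac{(\log m)^{d-1}}{(\log\log m)^{4d}}\right)^{r/(p-1)} .$$

The proof is given in Section 4.1.

The exponent can be explained by counting. Boxes of volume $2^{-k}$ come in about $L=k^{d-1}$ dyadic shapes, and each box holds about $t=m2^{-k}$ samples. Start with a bump, and cancel its value at each sample by spreading a correction over the $L$ boxes through that sample. The corrections disturb other samples, which are corrected in turn. Generation $j$ has relative amplitude $L^{-j}$ on about $(tL)^j$ boxes. The process therefore converges in $\ell_{p'}$ when $t\ll L^{p'-1}=L^{1/(p-1)}$. We show that for such $t$, no linear method has error much smaller than $2^{-rk}=(t/m)^r$.

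### 3.2 Gradient descent from a warm start is near-optimal

The matching method has two stages. Let $f_0$ be the least squares fit to the data over $V_{k_0}$. For a level $k>k_0$, perform $T$ updates
$$f_{\ell+1}=f_\ell+\frac1m\sum_{i=1}^m\big(f(x_i)-f_\ell(x_i)\big)K_k(x_i,\cdot). \tag{5}$$
These are gradient steps for the empirical squared loss on $V_k$. The output $f_T$ is linear in the data.

**Theorem 2.** *Let $d\ge2$, $1\le q<p<2$ and $r>1/p$, and fix $p_*$ with $\max\{q,1/r\}<p_*<p$. Let $k$ be the largest integer with $2^kk^{(d-1)/(p_*-1)}\le m$, and put $k_0=k-\lceil(2d+2)p'\log_2k\rceil$. There is an integer $T$, independent of $m$, such that with high probability*
$$\sup_{\|f\|_{W^r_p}\le1}\|f-f_T\|_q\ \le\ Cm^{-r}(\log m)^{r(d-1)/(p_*-1)} .$$

The proof is given in Section 4.2. Combining the two theorems has the following consequences.

**Corollary 1.** *Let $d\ge2$.*

*(a) If $1\le q<p<2$ and $r>1/p$, then in probability*
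$$\frac{\log\big(m^r\,e^{\rm lin}_{p,q}(X)\big)}{\log\log m}\ \longrightarrow\ \frac{r(d-1)}{p-1}.$$

*(b) If $1\le q\le p$, $1<p<2$ and $r>1/p$, then with high probability $e^{\rm lin}_{p,q}(X)$ exceeds the benchmark (1) by a power of $\log m$. The same holds for the sparse grid bound (2) when $r(2-p)/(p-1)>1/2$, and in particular whenever $p\le3/2$.*

*(c) If $r>1$, then for every $B>0$ we have $e^{\rm lin}_{1,1}(X)\ge m^{-r}(\log m)^B$ with high probability.*

*Proof.* For (a), let $p_*\uparrow p$ in Theorem 2 and compare with Theorem 1. Part (b) is a comparison of exponents. For (c), the unit ball of $W^r_1$ contains that of $W^r_p$, so Theorem 1 applies with any $p\in(1,2)$. ∎

### 3.3 Comparison with a nonlinear method

Let $\widehat f$ minimize $\mu(|f-g|)$ over $g\in V_k$. The following bound uses a standard discretization argument, and we include it only for comparison.

**Proposition 1.** *Let $1<p<2$, $r>1/p$ and $\epsilon>0$. For a suitable $k=k(m)$, with high probability,*
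$$\sup_{\|f\|_{W^r_p}\le1}\|f-\widehat f\|_1\le Cm^{-r}(\log m)^{rd+\epsilon}.$$

The proof is in Appendix B. For $p<2-1/d$, this method beats every linear method on the same points by a power of $\log m$, and the power diverges as $p\downarrow1$.

## 4 Proofs

### 4.1 Proof of Theorem 1

Set
$$\tau=\left(\frac{(\log m)^{d-1}}{(\log\log m)^{4d}}\right)^{1/(p-1)},\qquad k=\lceil\log_2(m/\tau)\rceil,\qquad t=m2^{-k}\in(\tau/2,\tau].$$
We also need the parameters
$$J=\lceil\log^2k\rceil,\qquad \Delta=\lceil\log^4k\rceil,\qquad n=\left\lfloor\frac{\lfloor k/(d\Delta)\rfloor^{d-1}}{J+2}\right\rfloor,\qquad C_0=2\cdot5^d .$$
Then $k\asymp\log m$ and $n\asymp k^{d-1}(\log k)^{2-4d}$. Since $p'-1=1/(p-1)>1$, it follows that
$$t/k\to\infty,\qquad t\le k^C,\qquad \rho:=C_0\,t\,n^{1-p'}\to0. \tag{6}$$

The argument rests on two lemmas. The first says that a bounded linear operator cannot make a few inputs large at every location, even if the choice of inputs varies with the location.

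**Lemma 1.** *Let $R:W^r_p\to L_1$ be a bounded linear operator, and let $\Phi$ be a finite family of functions of $W^r_p$-norm at most $b$. For every $D\ge1$,*
$$\int\max_{I\subset\Phi,\ |I|\le D}\ \sum_{\phi\in I}|R\phi(z)|\,dz\ \le\ 4\|R\|\,b\,|\Phi|^{1/p}D^{1/p'} .$$

The second lemma supplies functions that the sample cannot detect.

**Lemma 2.** *With high probability, there are families $\Phi_0,\dots,\Phi_{J+1}$ of smooth functions and a set $G\subset\mathbb T^d$ with $\lambda(G)\ge1/2$ that have the following property. For each $z\in G$, there is a function $h_z=\sum_{j=0}^{J+1}h_{z,j}$ that vanishes on $X$ and satisfies $h_z(z)=1$. Moreover:*

*(a) For $j\le J$, the family $\Phi_j$ has $n2^k$ members, each of norm at most $C2^{k(r-1/p)}$. The function $h_{z,j}$ is a linear combination of at most $2^dn(C_0tn)^j$ of them, with coefficients of modulus at most $n^{-j-1}$.*

*(b) The family $\Phi_{J+1}$ has at most $t2^k$ members, each of norm at most $C(t2^k)^{r-1/p}$. The function $h_{z,J+1}$ is a linear combination of at most $(C_0tn)^{J+1}$ of them, with coefficients of modulus at most $n^{-J-1}$.*

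We prove these lemmas in Sections 4.1.1 and 4.1.2, after deducing the theorem.

Let $A$ be any linear method, and fix representatives of its functions $a_i\in L_1$. Put $Rf=f-Af$, so that $\|R\|$ is the worst-case $L_1$ error of $A$. For $z\in G$ we have $Ah_z=0$, and therefore
$$1=(Rh_z)(z)\le\sum_{j=0}^{J+1}|Rh_{z,j}(z)| .$$
Integrate over $G$ and apply Lemma 1 to each family. For $j\le J$, the contribution is at most
$$C\|R\|\,n^{-j-1}\,2^{k(r-1/p)}\,(n2^k)^{1/p}\,\big(n(C_0tn)^j\big)^{1/p'}=C\|R\|\,2^{rk}\rho^{j/p'} .$$
For $j=J+1$, it is at most
$$C\|R\|\,n^{-J-1}(t2^k)^r(C_0tn)^{(J+1)/p'}=C\|R\|\,2^{rk}\,t^r\rho^{(J+1)/p'} .$$
By (6) and $J\ge\log^2k$, the sum $\sum_j\rho^{j/p'}$ is bounded and $t^r\rho^{(J+1)/p'}\to0$. Hence $1/2\le C\|R\|2^{rk}$. This gives $\|R\|\ge c(\tau/m)^r$, which is the claim. ∎

#### 4.1.1 Proof of Lemma 1

Keep each $\phi\in\Phi$ independently with probability $1/(2D)$, and give it an independent random sign. Let $F$ be the signed sum of the functions kept.

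Fix $z$ and a set $I$ with $|I|\le D$. For $\phi\in I$, the event that $\phi$ is the only member of $I$ kept has probability at least $1/(4D)$, and these events are disjoint. Given any selection that contains $\phi$, the average of $|RF(z)|$ over the signs is at least $|R\phi(z)|$, by Jensen's inequality. Consequently,
$$\sum_{\phi\in I}|R\phi(z)|\le4D\,\mathbb E|RF(z)| .$$
The right side does not depend on $I$, and its integral is at most $4D\|R\|\,\mathbb E\|F\|_{W^r_p}$.

For random signs $\varepsilon_a$ and $p\le2$, we have $\mathbb E|\sum_a\varepsilon_ac_a|^p\le\sum_a|c_a|^p$. Applying this pointwise to $\Lambda^rF$ gives $\mathbb E\|F\|_{W^r_p}^p\le b^p|\Phi|/(2D)$. The lemma follows. ∎

#### 4.1.2 Proof of Lemma 2

**Step 1: Shapes and bumps.** Let $\mathcal S$ consist of the vectors $s$ with $|s|=k$ whose first $d-1$ coordinates are positive multiples of $\Delta$ not exceeding $k/d$. Choose disjoint subsets $\mathcal S_0,\dots,\mathcal S_{J+1}$ of $\mathcal S$, each of size $n$.

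For a shape $s$, put $B_s=\prod_l(-2^{1-s_l},2^{1-s_l})$. For $s\in\mathcal S$, the box $2B_s$ has volume $8^d2^{-k}$. Two distinct shapes in $\mathcal S$ differ by at least $\Delta$ in some coordinate, so
$$\lambda\big((y+2B_s)\cap(y'+2B_{s'})\big)\le8^d2^{-k-\Delta}\qquad(s\ne s'). \tag{7}$$

Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ with $\sum_{a\in\mathbb Z}\varphi(x-a)^2=1$. Note that $\varphi(0)=1$. Define the periodized bumps
$$\phi_{s,a}(x)=\prod_l\varphi(2^{s_l}x_l-a_l),\qquad 0\le a_l<2^{s_l}.$$
The $W^r_p$-norm of a tensor product is the product of the univariate norms. By scaling, each bump, and each of its translates, has norm at most $C2^{|s|(r-1/p)}$.

For $j\le J$, let $\Phi_j=\{\phi_{s,a}:s\in\mathcal S_j\}$. The kernel $\kappa_s(y,x)=\sum_a\phi_{s,a}(y)\phi_{s,a}(x)$ takes values in $[0,1]$, equals one when $x=y$, and vanishes unless $x-y\in B_s$. Put
$$\theta_j(y,x)=\frac1n\sum_{s\in\mathcal S_j}\kappa_s(y,x).$$

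A dyadic cell of shape $s\in\mathcal S$ contains more than $2t$ sample points with probability at most $e^{-t/3}$. There are $|\mathcal S|2^k$ such cells, and $t/k\to\infty$. Each translate of $B_s$ meets at most $5^d$ cells. Hence, with high probability,
$$\text{every translate of every }B_s,\ s\in\mathcal S,\text{ contains at most }C_0t\text{ sample points.} \tag{8}$$

**Step 2: The neighborhood of a typical location is a tree.** Fix $z\in\mathbb T^d$. Almost surely, the sample points are distinct and differ from $z$. Define generations $X_0=\{z\}$ and, for $0\le j\le J+1$,
$$X_{j+1}=\{x\in X:\ x-y\in B_s\text{ for some }s\in\mathcal S_j\text{ and }y\in X_j\setminus\{x\}\}.$$
We call any such pair $(y,s)$ a *parent* of $x$. Following parents gives a path from $z$ to $x$ with one point in each generation.

A *collision* is a sequence $y_0=z,y_1,\dots,y_a$, where $1\le a\le2J+3$ and $y_1,\dots,y_a$ are distinct sample points, with two properties:

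- each $y_b$ with $b\ge1$ lies in a box $y_c+2B_s$, for some $c<b$ and $s\in\mathcal S$;
- the last point $y_a$ lies in two such boxes that have different shapes.

Integrating out $y_a,\dots,y_1$ in turn, and using (7) for $y_a$, bounds the expected number of collisions by
$$\sum_{a\le2J+3}\big((2J+3)|\mathcal S|\big)^{a+1}(8^dt)^a\,2^{-\Delta}\le e^{C\log^3k}\,2^{-\Delta}\to0 .$$

Suppose there is no collision. We claim that for $0\le j\le J+1$:

(i) if $y\in X_j$, $y'\in X_0\cup\dots\cup X_j$, $y'\ne y$ and $s\in\mathcal S_j$, then $y-y'\notin2B_s$;

(ii) $X_{j+1}$ is disjoint from $X_0,\dots,X_j$, and each of its points has exactly one parent.

We use induction on $j$, so we may assume that $X_0,\dots,X_j$ are disjoint. Statement (i) is vacuous for $j=0$. If it fails for some $j\ge1$, list a path to $y'$, followed by the remaining points of a path to $y$. The first path avoids $y$, because the generations are disjoint. The last point $y$ lies in $y'+2B_s$, and also in the box of its parent, whose shape belongs to $\mathcal S_{j-1}$. This is a collision, so (i) holds.

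The disjointness in (ii) follows from (i). Suppose that $x\in X_{j+1}$ has two parents $(y,s)$ and $(y',s')$. If $s\ne s'$, then the paths to $y$ and $y'$, followed by $x$, form a collision. If $s=s'$, then $y\ne y'$ and $y-y'\in2B_s$, contradicting (i). This proves (ii).

**Step 3: The last generation can be isolated.** Let $\omega=\lceil\log_2(4^{d+1}t)\rceil$, and for $s\in\mathcal S_{J+1}$ put $s^*=s+(\omega,0,\dots,0)$. Then $B_{s^*}\subset B_s$ and $m\lambda(B_{s^*})\le1/4$.

Call $y\in X$ *isolated* if, for some $s\in\mathcal S_{J+1}$, the box $y+B_{s^*}$ contains no other sample point. For each isolated $y$, take the first such $s$ in a fixed ordering and define
$$\chi_y(x)=\prod_l\varphi\big(2^{s^*_l}(x_l-y_l)\big).$$
This function equals one at $y$, vanishes on $X\setminus\{y\}$, and has norm at most $C(t2^k)^{r-1/p}$. Let $\Phi_{J+1}$ be the family of these functions. It does not depend on $z$.

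Suppose there is no collision, but some $y\in X_{J+1}$ is not isolated. Then each of the $n$ boxes $y+B_{s^*}$ contains a point of $X_{J+2}$. By (ii), these $n$ points are distinct from one another and from the path to $y$. The expected number of such configurations is at most
$$(4^dtn)^{J+1}4^{-n}\to0,$$
since $J\log(tn)=O(\log^3k)=o(n)$.

Let $G$ be the set of $z\notin X$ for which there is no collision and every point of $X_{J+1}$ is isolated. Our bounds are uniform in $z$, so $\mathbb E\lambda(G)\to1$. Hence $\lambda(G)\ge1/2$ with high probability.

**Step 4: Constructing $h_z$.** Assume (8) and let $z\in G$. Define weights $\alpha_j$, supported on $X_j$, by $\alpha_0(z)=1$ and
$$\alpha_{j+1}(x)=-\sum_{y\in X_j\setminus\{x\}}\alpha_j(y)\theta_j(y,x)\qquad(x\in X).$$
Then set
$$h_{z,j}=\sum_{y\in X_j}\alpha_j(y)\theta_j(y,\cdot)\quad(j\le J),\qquad h_{z,J+1}=\sum_{y\in X_{J+1}}\alpha_{J+1}(y)\chi_y .$$

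For $x\in X$, we have $h_{z,j}(x)=\alpha_j(x)-\alpha_{j+1}(x)$ when $j\le J$, and $h_{z,J+1}(x)=\alpha_{J+1}(x)$. The sum telescopes to $\alpha_0(x)=0$, so $h_z$ vanishes on $X$. At the point $z$, we have $h_{z,0}(z)=1$. All other terms vanish there, by (i) with $y'=z$.

It remains to count terms. By (8), $|X_j|\le(C_0tn)^j$. Uniqueness of parents gives $|\alpha_j|\le n^{-j}$, which proves (b). For (a), each point of $X_j$ is in the support of at most $2^dn$ members of $\Phi_j$. By (i), each member of $\Phi_j$ is nonzero at no more than one point of $X_j$. Its coefficient in $h_{z,j}$ therefore has modulus at most $n^{-j-1}$. ∎

### 4.2 Proof of Theorem 2

Write $\beta_j=N_j/m$. For $j\ge k$, define the operator $Z_{k,j}$, with values in $V_k$, by
$$\langle Z_{k,j}f,g\rangle=(\mu-\lambda)(P_jf\cdot P_kg).$$
We need two bounds on it. The first is crude, but preserves the Lebesgue exponent. The second has the right power of $k$, at the cost of a small decrease in that exponent.

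**Lemma 3.** *Fix $1<s<2$, $1\le b<s<a$ and $\eta>0$. Suppose that $k=k(m)\to\infty$ and $\beta_k\le1$, and put $\xi_j=(k2^{j-k})^\eta$. With high probability, for all $j\ge k$,*
$$\|Z_{k,j}\|_{s\to s}\le C\xi_j\,k^{2d}\,\beta_k^{1/s'}\,2^{(j-k)/s}, \tag{9}$$
$$\|Z_{k,j}\|_{a\to b}\le C\xi_j\,k^{(d-1)(2/s-1)}\,\beta_k^{1/s'}\,2^{(j-k)/s}. \tag{10}$$

We prove this lemma in Section 4.2.1. To apply it, put
$$p_1=\frac{p_*+p}{2},\qquad \gamma=\frac{d-1}{2}\Big(\frac{p_*'}{p_1'}-1\Big)>0,$$
and fix $0<\eta<\min\{1,\gamma,r-1/p_1\}$. The choice of $k$ gives
$$\beta_k\le Ck^{(d-1)(2-p_*')}\to0,\qquad \beta_{k_0}\le Ck^{-(2d+2)p'} .$$
Let $\|f\|_{W^r_p}\le1$. By (4), we have $\|f^{(j)}\|_p\le C2^{-rj}$. The high-probability events below do not depend on $f$.

**The warm start.** Apply (9) at level $k_0$ with $s=p$. For large $m$, it gives
$$\|Z_{k_0,j}\|_{p\to p}\le\tfrac12\,2^{(j-k_0)(1/p+\eta)}\qquad(j\ge k_0).$$
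The normal equations for $f_0$ read
$$(I+Z_{k_0,k_0})(f_0-P_{k_0}f)=\sum_{j>k_0}Z_{k_0,j}f^{(j)} .$$
The operator on the left is invertible on $V_{k_0}$, and its inverse has $L_p$ norm at most two. Since $r>1/p+\eta$, we obtain $\|f_0-P_{k_0}f\|_p\le C2^{-rk_0}$. Writing $e_\ell=P_kf-f_\ell$, this yields
$$\|e_0\|_p\le Ck^{(2d+2)p'r}\,2^{-rk}. \tag{11}$$

**The gradient steps.** Take $T=\lceil(2d+2)p'r/\gamma\rceil$, and choose exponents $p=a_0>a_1>\dots>a_T=p_1$. For any $s\in[p_1,p]$,
$$k^{(d-1)(2/s-1)}\beta_k^{1/s'}\le Ck^{(d-1)(1-p_*'/s')}\le Ck^{-2\gamma}.$$
Apply (10) a total of $T$ times, with $a_{\ell+1}<s<a_\ell$. With high probability,
$$\|Z_{k,j}\|_{a_\ell\to a_{\ell+1}}\le Ck^{-\gamma}\,2^{(j-k)(1/p_1+\eta)}\qquad(j\ge k,\ \ell<T).$$
The update (5) is equivalent to
$$e_{\ell+1}=-Z_{k,k}e_\ell-\sum_{j>k}Z_{k,j}f^{(j)} .$$
Since $a_\ell\le p$ and $r>1/p_1+\eta$, it follows that
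$$\|e_{\ell+1}\|_{a_{\ell+1}}\le Ck^{-\gamma}\|e_\ell\|_{a_\ell}+C2^{-rk}.$$
Iterating from (11) gives $\|e_T\|_{p_1}\le C2^{-rk}$. Since $q<p_1<p$, the bound (4) now gives $\|f-f_T\|_q\le C2^{-rk}$. Finally, $2^{-k}\le Cm^{-1}(\log m)^{(d-1)/(p_*-1)}$, which proves the theorem. ∎

#### 4.2.1 Proof of Lemma 3

For $w\ge2$ and $v\ge2$, define
$$Y_{j,w}=\sup_{\|f\|_w\le1}\big|(\mu-\lambda)\big((P_jf)^2\big)\big|,\qquad U_{j,v}=\sup_{\|f\|_{v'}\le1}\big|(\mu-\lambda)(|P_jf|)\big| .$$
The following bounds are proved in Appendix A.

**Lemma 4.** *For $j\ge3$, $w>2$ and $v\ge2$,*
$$\mathbb EY_{j,2}\le Cj^3\big(\beta_j^{1/2}+\beta_j\big),\qquad \mathbb EY_{j,w}\le C_w(\log j)^3\big(\beta_j^{1/2}+\beta_j\big), \tag{12}$$
$$\mathbb EU_{j,v}\le C\big((v\beta_j)^{1/2}+v\beta_j^{1/v'}\big), \tag{13}$$
*where the constant in (13) does not depend on $v$.*

Fix $w>2$ and $v>2$. Since $\sum_{j\ge k}1/\xi_j=O(k^{-\eta})$, Markov's inequality shows the following. With high probability, for all $j\ge k$, each of $Y_{j,2}$, $Y_{j,w}$, $U_{j,j}$ and $U_{j,v}$ is at most $\xi_j$ times its bound in Lemma 4. We work on this event.

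As $\eta$ is arbitrary, we may absorb fixed powers of $\xi_j$, of $\log j$ and of $j/k$ into $\xi_j$. With this convention, (3) gives
$$\beta_j\le C\xi_j\beta_k2^{j-k},\qquad 1+\beta_j\le C\xi_j2^{j-k}. \tag{14}$$

**Bounds near $L_2$.** Let $u\in\{2,w\}$. Polarization and the first bound in (4) give $\|Z_{k,j}\|_{u\to u'}\le CY_{j,u}$. The Cauchy–Schwarz inequality gives
$$\|Z_{k,j}\|_{u\to u'}\le1+(1+Y_{j,u})^{1/2}(1+Y_{k,u})^{1/2}.$$
Using the first estimate when $\beta_j\le1$, and the second when $\beta_j>1$, we obtain
$$\|Z_{k,j}\|_{2\to2}\le C\xi_jk^3\beta_j^{1/2},\qquad \|Z_{k,j}\|_{w\to w'}\le C\xi_j\beta_j^{1/2}. \tag{15}$$

**Bounds near $L_1$.** By (3),
$$\|Z_{k,j}f\|_1\le Ck^{d-1}\big(\mu(|P_jf|)+\|P_jf\|_1\big).$$
By (4), the bracket is at most $(C+U_{j,v})\|f\|_{v'}$.

Alternatively, every $g\in V_j$ satisfies
$$\|g\|_{j'}\le\|g\|_1^{1-1/j}\|g\|_\infty^{1/j}\le N_j^{1/j}\|g\|_1\le C\|g\|_1. \tag{16}$$
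So the bracket is also at most $C(1+U_{j,j})\|P_jf\|_1\le C(1+U_{j,j})j^{d-1}\|f\|_1$. These two estimates give
$$\|Z_{k,j}\|_{1\to1}\le C\xi_jk^{2d-1}(1+\beta_j),\qquad \|Z_{k,j}\|_{v'\to1}\le C\xi_jk^{d-1}(1+\beta_j). \tag{17}$$

**Interpolation.** Let $\theta=2/s'$, so that $1-\theta=2/s-1$ and $1-\theta/2=1/s$. Apply the Riesz–Thorin theorem, with weight $\theta$ on (15) and weight $1-\theta$ on (17), and then use (14). The first pair of bounds gives (9).

The second pair bounds the norm from $L_{\tilde a}$ to $L_{\tilde b}$ by the right side of (10), where
$$\frac1{\tilde a}=\frac{1-\theta}{v'}+\frac\theta w,\qquad \frac1{\tilde b}=1-\frac\theta w .$$
Both exponents tend to $s$ as $v\to\infty$ and $w\downarrow2$. We may therefore fix $v$ and $w$ so that $\tilde a\le a$ and $\tilde b\ge b$. Since $\lambda$ is a probability measure, (10) follows. ∎

## 5 Discussion

We have determined the logarithmic exponent of linear recovery from random points for $1\le q<p<2$. It equals $r(d-1)/(p-1)$, so the optimality of random points for linear methods on isotropic classes does not carry over to mixed smoothness. The threshold appears in two independent ways: as the condition for convergence on a tree, and as the condition under which the empirical Gram operator is close to the identity.

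Two gaps remain. First, our bounds agree only up to a factor $(\log m)^{o(1)}$, so we have not found the exact order. Second, at $q=p$ the lower bound holds, but Theorem 2 does not apply, because each gradient step gives up a little integrability. The warm start alone has error $m^{-r}$ times a power of $\log m$ in this case, and we have not shown that the best power is the one in Theorem 1.

The proof of Theorem 1 uses randomness only to control occupancy, exclude short cycles and isolate points. It would be useful to know which deterministic designs, such as lattices and digital nets, have the same limitation.

## A Proof of Lemma 4

We use symmetrization, the contraction principle and Dudley's entropy bound in their standard forms [14], together with two further results.

- **Dual Sudakov inequality** [14, Section 3.3]. Let $\mathcal N(\epsilon)$ be the covering number of a finite-dimensional Euclidean unit ball in a seminorm $\|\cdot\|$, and let $\Gamma$ be a standard Gaussian vector. Then $\epsilon\sqrt{\log\mathcal N(\epsilon)}\le C\,\mathbb E\|\Gamma\|$.
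- **Rosenthal's inequality** [17]. For independent centered variables $\zeta_i$ and $v\ge2$,
$$\Big(\mathbb E\Big|\sum_i\zeta_i\Big|^v\Big)^{1/v}\le C\sqrt v\,\Big(\sum_i\mathbb E\zeta_i^2\Big)^{1/2}+Cv\Big(\sum_i\mathbb E|\zeta_i|^v\Big)^{1/v},$$
with an absolute constant $C$.

### A.1 A bound for uniformly bounded functions

For $H\ge3$, let $\mathcal F=\{g\in V_j:\|g\|_2\le1,\ \|g\|_\infty\le H\}$ and $Y=\sup_{g\in\mathcal F}|(\mu-\lambda)(g^2)|$. We claim that
$$\mathbb EY\le C(\log H)^3\big(\beta_j^{1/2}+\beta_j\big). \tag{18}$$

Symmetrize and condition on $X$. The process $m^{-1}\sum_i\varepsilon_ig(x_i)^2$ is sub-Gaussian for the metric $m^{-1/2}\|g^2-\tilde g^2\|_{L_2(\mu)}$. Put $h=4\log H$, and define $a$ by $1/a+1/h=1/2$. For $g,\tilde g\in\mathcal F$,
$$\|g+\tilde g\|_{L_a(\mu)}\le\|g+\tilde g\|_{L_2(\mu)}^{1-2/h}(2H)^{2/h}\le C(1+Y)^{1/2}.$$
By Hölder's inequality, the metric is at most $Cm^{-1/2}(1+Y)^{1/2}\|g-\tilde g\|_{L_h(\mu)}$.

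A standard Gaussian element $\Gamma$ of $V_j$ has variance at most $N_j$ at every point. Hence $\mathbb E\|\Gamma\|_{L_h(\mu)}\le\sqrt{hN_j}$, and the covering numbers of the $L_2$ unit ball of $V_j$ in $L_h(\mu)$ satisfy
$$\log\mathcal N(\epsilon)\le ChN_j/\epsilon^2 .$$
For $\epsilon\le\sqrt h$, first cover at scale $\sqrt h$ and then use the volumetric bound in dimension at most $N_j$. This gives
$$\log\mathcal N(\epsilon)\le CN_j+N_j\log(3\sqrt h/\epsilon).$$
The class $\mathcal F$ contains zero and has diameter at most $2H$ in $L_h(\mu)$. Its entropy integral is therefore at most $C\sqrt{hN_j}\log H$, and Dudley's bound yields
$$\mathbb EY\le C\big(\beta_j\log^3H\big)^{1/2}(1+\mathbb EY)^{1/2}.$$
Since $Y$ is bounded, solving this inequality proves (18).

### A.2 Proof of the bounds (12)

Every $g\in V_j$ with $\|g\|_2\le1$ satisfies $\|g\|_\infty\le N_j^{1/2}$. Taking $H=\max\{3,N_j^{1/2}\}$ in (18) gives the bound on $Y_{j,2}$.

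Now let $w>2$ and $\|f\|_w\le1$. Split $f=f'+f''$, where $f'=f\,\mathbf 1\{|f|\le j^{6/(w-2)}\}$. Then $\|f'\|_2\le1$ and $\|f''\|_2\le j^{-3}$. By (3), we have $\|P_jf'\|_\infty\le H:=Cj^{d-1+6/(w-2)}$. Expanding the square gives
$$\big|(\mu-\lambda)\big((P_jf)^2\big)\big|\le Y+3j^{-3}Y_{j,2},$$
where $Y$ corresponds to this value of $H$. Since $\log H\le C_w\log j$, the bound on $Y_{j,w}$ follows from (18) and the bound on $Y_{j,2}$.

### A.3 Proof of the bound (13)

Symmetrization, contraction and duality give
$$\mathbb EU_{j,v}\le4\,\mathbb E\Big\|\frac1m\sum_i\varepsilon_iK_j(x_i,\cdot)\Big\|_v .$$
For every $z$, we have $\mathbb EK_j(x_1,z)^2\le N_j$ and $\mathbb E|K_j(x_1,z)|^v\le N_j^{v-1}$. Apply Rosenthal's inequality at each $z$, raise it to the power $v$, and integrate over $z$. Jensen's inequality then gives (13). ∎

## B Proof of Proposition 1

Fix $0<\eta<(r-1/p)/2$, and let $k$ be the largest integer with $2^kk^{d+\eta}\le m$. Then $\beta_k\le Ck^{-1-\eta}$, so (13) gives $\mathbb EU_{k,k}\to0$. By (16), with high probability $\|g\|_1\le2\mu(|g|)$ for all $g\in V_k$.

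By (13) and Markov's inequality, with high probability we also have $U_{j,p'}\le C\xi_j(1+\beta_j)^{1/p}$ for all $j\ge k$, where $\xi_j=(k2^{j-k})^\eta$. On these two events, the definition of $\widehat f$ gives, for $\|f\|_{W^r_p}\le1$,
$$\|\widehat f-P_kf\|_1\le2\mu(|\widehat f-P_kf|)\le4\mu(|f-P_kf|)\le4\sum_{j>k}(1+U_{j,p'})\|f^{(j)}\|_p\le Ck^\eta2^{-rk}.$$
Together with (4), this bounds the error by $Cm^{-r}(\log m)^{r(d+\eta)+\eta}$. Taking $\eta$ small enough completes the proof. ∎
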